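\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uu}{\mathbf u}
\newcommand{\F}{\mathcal F}
\newcommand{\Pol}{\mathcal P}
\newcommand{\al}{\langle\alpha,\lambda\rangle}

\begin{document}

\begin{center}
{\LARGE\bf A resolvent approach to large P\'olya processes}

\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\begin{quote}
Pouyanne found the almost sure and ${\rm L}^p$ asymptotics of large P\'olya
processes, and expressed the joint moments of the limit variables through the
spectral projections of a transition operator.
We give a short proof of his theorems, for any Jordan structure and without
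irreducibility. It rests on two telescoping sums.
The first compares the process with a matrix power and gives the convergence.
The second identifies the moments of the limits with residues of the resolvent
of the transition operator.
\end{quote}

\begin{center}{\bf R\'esum\'e}\end{center}
\begin{quote}
Nous donnons une preuve courte des th\'eor\`emes de Pouyanne sur les grands
processus de P\'olya. Elle repose sur deux sommes t\'elescopiques~: l'une
fournit la convergence, l'autre fait appara\^{\i}tre les moments des limites
comme r\'esidus d'une r\'esolvante.
\end{quote}

\tableofcontents

\section{Introduction}
\label{intro}

An urn holds balls of $s$ colours. At each step one ball is picked uniformly
at random, and the contents of the urn change by a vector that depends only on
the colour seen. The urn is \emph{balanced} when every step adds the same
positive total number of balls. Dividing by this number and allowing real
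quantities of each colour, one arrives at the following definition
from~\cite{P}.

\begin{Def}
\label{process}
Let $(l_k)_{1\leq k\leq s}$ be a basis of linear forms on a real vector space
$V$, and let $X_1,w_1,\dots,w_s\in V$ be such that, for every $k$,

i- $l_k(X_1)\geq 0$, and $\tau=\sum_j l_j(X_1)$ is positive;

ii- $\sum_j l_j(w_k)=1$;

iii- $l_j(w_k)\geq 0$ for $j\neq k$; if $l_k(w_k)<0$, then
$l_k(X_1),l_k(w_1),\dots,l_k(w_s)$ are integer multiples of $l_k(w_k)$.

\noindent
Put $t_n=n+\tau-1$. The {\bf P\'olya process} $(X_n)_{n\geq1}$ evolves as
follows: given $\F_n=\sigma(X_1,\dots,X_n)$, an index $k$ is chosen with
probability $l_k(X_n)/t_n$, and $X_{n+1}=X_n+w_k$.
\end{Def}

By induction $l_k(X_n)\geq0$ and $\sum_k l_k(X_n)=t_n$, so these numbers are
indeed probabilities. Two linear maps are attached to the process, its
{\bf replacement endomorphism} $A$ and its {\bf transition operator} $\Phi$:
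\[
Av=\sum_{k=1}^s l_k(v)w_k,
\qquad
\Phi f(v)=\sum_{k=1}^s l_k(v)\big[f(v+w_k)-f(v)\big].
\]
The number $1$ is always an eigenvalue of $A$. The process is \emph{large} when
a further eigenvalue, counted with multiplicity, has real part $>1/2$.

\vskip 5pt
Urns of this kind go back to Eggenberger and P\'olya~\cite{EP}. General limit
theorems, under irreducibility-type hypotheses, were obtained by embedding in
continuous time~\cite{AK,J04}.
Pouyanne~\cite{P} treated all large P\'olya processes. Here is the simplest
case of his result; the full statements are in Section~\ref{results}.

\vskip 5pt\noindent
{\bf Asymptotics with one real second eigenvalue.}
{\it Suppose that $1$ and $\lambda_2\in(1/2,1)$ are simple eigenvalues of $A$,
and that the other eigenvalues have real part $<\lambda_2$.
Then, almost surely and in every ${\rm L}^p$,
\[
X_n=nv_1+n^{\lambda_2}Wv_2+o(n^{\lambda_2}),
\qquad\text{and}\qquad
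EW^q=\frac{\Gamma(\tau)}{\Gamma(\tau+q\lambda_2)}\,Q(X_1).
\]
Here $v_1,v_2$ are eigenvectors of $A$, and $Q$ is the spectral projection, for
the eigenvalue $q\lambda_2$ of $\Phi$, of the $q$-th power of the coordinate
along $v_2$.}

\vskip 5pt
The proof in~\cite{P} starts from the moments. It puts $\Phi$ in triangular
form, expands each monomial in a basis of generalized eigenfunctions, and
locates the nonzero coefficients by means of a cone and a family of polyhedra
in the space of exponents. A shorter variant with another cone, due to the
referee of that paper, is given in~\cite[Remark~5.5]{P}.
The same machinery is applied to small urns in~\cite{JP}.

Parts of the result have since been reached more directly.
Janson~\cite{J25} bounds the ${\rm L}^p$ norms of the spectral components of
$X_n-EX_n$, using a martingale inequality and estimates of the products
$\prod_i(1+A/t_i)$.
Zhang~\cite[Theorem~2.2]{Z} proves an almost sure expansion with Jordan blocks
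for stochastic approximation algorithms, by comparing such products with matrix
powers. These are the works closest to our Section~\ref{coordinates}.
Neither gives the formula for the joint moments, and the only proofs of it that
we know in full generality are the two in~\cite{P}.

\vskip 5pt
We prove the convergence first and deduce the moment formula from it.
For the convergence we normalize by $n^{A}=\exp(A\log n)$ from the outset and
write
\[
n^{-A}X_n=\sum_{i=1}^n i^{-A}\eta_i .
\]
Each $\eta_i$ is a bounded martingale difference plus a term $O(1/i)$, so the
sum converges in every direction where $i^{-A}$ is square summable.
No product of matrices has to be estimated or inverted.

For the moments we use, for a polynomial $f$, the identity
\[
\big((\zeta-\Phi)^{-1}f\big)(X_1)
=\sum_{n\geq1}\frac{Ef(X_n)}{t_n\prod_{i\leq n}(1+\zeta/t_i)} .
\]
If $n^{-z}Ef(X_n)$ has a limit, the series has at most a simple pole at
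$\zeta=z$, with residue $\Gamma(\tau+z)/\Gamma(\tau)$ times that limit.
The residue of a resolvent is a spectral projection, and the moment formula
follows. The only algebraic property of $\Phi$ needed here is that it does not
raise degrees. This replaces the triangular form, the basis of eigenfunctions,
the cones and the polyhedra.
The identity is a discrete version of the classical fact that the Laplace
transform of a Markov semigroup is its resolvent, and the passage to the pole is
the usual Abelian argument for Dirichlet series. We have not seen them applied
to this problem.

\vskip 5pt
Sections~\ref{prelim} and~\ref{results} fix the notation and state the
theorems. The two steps above are carried out in Sections~\ref{coordinates}
and~\ref{transition}, and the theorems are deduced in Sections~\ref{moments}
and~\ref{large}. Section~\ref{remarks} has two remarks and an example.
No result of~\cite{P}, \cite{J25} or~\cite{Z} is used in the proofs.

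\section{Preliminaries, notations and definitions}
\label{prelim}

We say that a sequence of random variables converges {\bf strongly} when it
converges almost surely and in ${\rm L}^p$ for every $p\in[1,\infty)$.
By H\"older's inequality, products of strongly convergent sequences converge
strongly. We fix a norm on the complexification $V_\C$ and write $C$, $C_p$ for
non random constants. The increments of the process are bounded, so
$\|X_n\|\leq Cn$. For $x>0$ we put $x^A=\exp(A\log x)$.

\subsection{Jordan bases}

In the basis dual to $(l_k)$, the matrix of $A-1$ has nonnegative off-diagonal
entries and zero column sums. Hence $e^{t(A-1)}$ is column-stochastic, and so
bounded, for $t\geq0$. It follows that all eigenvalues of $A$ have real part
$\leq1$, and that those of real part $1$ have only Jordan blocks of size one.
The form $u_1=\sum_k l_k$ satisfies $u_1\circ A=u_1$, so it can be completed
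into a basis of the following kind.

\begin{Def}
A {\bf Jordan basis} is a basis $(u_k)_{1\leq k\leq s}$ of linear forms on
$V_\C$ with $u_1=\sum_k l_k$ and, for $k\geq2$,
\[
u_k\circ A=\lambda_ku_k+\varepsilon_ku_{k-1},
\qquad \varepsilon_k\in\{0,1\},
\]
where $\lambda_1=1$, and $\varepsilon_k=0$ whenever
$\lambda_k\neq\lambda_{k-1}$.
\end{Def}

We fix any Jordan basis and denote its dual basis by $(v_k)$.
The Jordan blocks cut $\{1,\dots,s\}$ into intervals, also called {\bf blocks};
one of them is $\{1\}$. The eigenvalue of a block $J$ is denoted by
$\lambda(J)$. For $k\in J$ we put $d_k=k-\min J$.
Exponentiating a Jordan block gives
\begin{equation}
\label{jordan}
u_k\circ x^A=x^{\lambda_k}\sum_{j=0}^{d_k}\frac{\log^jx}{j!}\,u_{k-j}
\qquad(x>0).
\end{equation}

Let $\sigma_2=\max_{k\geq2}\Re\lambda_k$, so that the process is {\bf large}
when $s\geq2$ and $\sigma_2>1/2$. The {\bf principal blocks} are the blocks of
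greatest size among those with $\Re\lambda(J)=\sigma_2$.

\subsection{Powers and reduced polynomials}

For $\alpha\in(\Z_{\geq0})^s$, write
\[
\uu^\alpha=\prod_k u_k^{\alpha_k},\qquad
|\alpha|=\sum_k\alpha_k,\qquad
\al=\sum_k\alpha_k\lambda_k,\qquad
d(\alpha)=\sum_k\alpha_kd_k ,
\]
and let $(\delta_k)$ be the canonical basis of $\Z^s$.
Following~\cite{P}, we call $\alpha$ a {\bf power of large projections} if
$\Re\lambda_k>1/2$ whenever $\alpha_k\neq0$, and a {\bf power of small
projections} if $\Re\lambda_k\leq1/2$ whenever $\alpha_k\neq0$.
It is {\bf semisimple} if $d(\alpha)=0$, that is, if $\uu^\alpha$ is a product
of eigenforms.

Let $\Pol_m$ be the finite-dimensional space of complex polynomials of degree
$\leq m$ on $V$. A finite difference lowers the degree and the $l_k$ are linear,
so $\Phi\Pol_m\subseteq\Pol_m$. Every polynomial is therefore, in a unique way,
a finite sum of components in the spaces
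$\ker(\Phi-z)^\infty=\bigcup_j\ker(\Phi-z)^j$, $z\in\C$.

\begin{Def}
The {\bf reduced polynomial} $Q_\alpha$ is the component of $\uu^\alpha$ in
$\ker(\Phi-\al)^\infty$. Its {\bf nilpotence index} $\nu_\alpha$ is the largest
$j$ such that $(\Phi-\al)^jQ_\alpha\neq0$.
\end{Def}

The proof of Lemma~\ref{index} shows in particular that $Q_\alpha\neq0$.

\section{Main results}
\label{results}

The first statement is~\cite[Theorem~3.4]{P}, with the constant and the
exponents made explicit.

\begin{Th}[Joint moments of the coordinates]
\label{thmoments}
Let $(X_n)$ be a P\'olya process, $\alpha\in(\Z_{\geq0})^s$ and $z=\al$.
The following hold as $n\to\infty$.

1- If $\alpha$ is a power of small projections, then
\[
E\uu^\alpha(X_n)=O\big(n^{|\alpha|/2}\log^{d(\alpha)+|\alpha|/2}n\big).
\]

2- If $\alpha$ is a power of large projections, then $\nu_\alpha=d(\alpha)$ and
\[
E\uu^\alpha(X_n)=n^z\log^{\nu_\alpha}n\,\big(c+o(1)\big),
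\qquad
c=\frac{\Gamma(\tau)}{\nu_\alpha!\,\Gamma(\tau+z)}
\big((\Phi-z)^{\nu_\alpha}Q_\alpha\big)(X_1).
\]

3- If $\alpha$ is a semisimple power of large projections, then
\[
E\uu^\alpha(X_n)
=n^z\frac{\Gamma(\tau)}{\Gamma(\tau+z)}\,Q_\alpha(X_1)+o\big(n^{\Re z}\big).
\]
\end{Th}

The second statement contains both~\cite[Theorem~3.5]{P}, which is the case
$\nu=0$ with $J_k=\{k\}$, and~\cite[Theorem~3.6]{P}, which is the case
$\nu\geq1$. The eigenvalue $1$ may be multiple.

\begin{Th}[Asymptotics of large processes]
\label{thlarge}
Let $(X_n)$ be a large P\'olya process. Let $J_2,\dots,J_r$ be its principal
blocks other than $\{1\}$, and $\nu+1$ their size.
There are unique complex random variables $W_2,\dots,W_r$ such that
\begin{equation}
\label{expansion}
X_n=nv_1+\frac{\log^\nu n}{\nu!}\sum_{k=2}^r n^{\lambda(J_k)}W_kv_{\max J_k}
+o\big(n^{\sigma_2}\log^\nu n\big)
\end{equation}
almost surely and in every ${\rm L}^p$, $p\geq1$.
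They have moments of all orders. For $\alpha_2,\dots,\alpha_r\in\Z_{\geq0}$ and
$\alpha=\sum_{k=2}^r\alpha_k\delta_{\min J_k}$,
\begin{equation}
\label{formula}
E\Big(\prod_{k=2}^rW_k^{\alpha_k}\Big)
=\frac{\Gamma(\tau)}{\Gamma(\tau+\al)}\,Q_\alpha(X_1).
\end{equation}
\end{Th}

\section{Asymptotics of the coordinates}
\label{coordinates}

Put $\eta_1=X_1$ and $\eta_{n+1}=X_{n+1}-(1+1/n)^AX_n$. Then
\[
(n+1)^{-A}\eta_{n+1}=(n+1)^{-A}X_{n+1}-n^{-A}X_n,
\]
and summing gives
\begin{equation}
\label{telescope}
n^{-A}X_n=\sum_{i=1}^n i^{-A}\eta_i .
\end{equation}

We use the Azuma--Hoeffding inequality~\cite{Az}: a real martingale that starts
at $0$, and whose $i$-th increment is bounded by a constant $c_i$, satisfies
${\rm Prob}(|M_n|\geq x)\leq2\exp\big(-x^2/(2\sum_ic_i^2)\big)$ for $x>0$.
By integration, $\|M_n\|_p\leq C_p(\sum_ic_i^2)^{1/2}$.
The next lemma plays the role of~\cite[Lemma~5.1]{J25}.

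\begin{Lem}
\label{noise}
Let $(\varphi_i)_{i\geq1}$ be non random linear forms on $V_\C$ with
$S^2=\sum_i\|\varphi_i\|^2<\infty$. Then $\sum_i\varphi_i(\eta_i)$ converges
strongly, and its ${\rm L}^p$ norm is at most $C_pS$, where $C_p$ does not
depend on the $\varphi_i$.
\end{Lem}

\begin{proof}
We have $E(X_{n+1}|\F_n)=(1+A/t_n)X_n$. Thus $\eta_i=\xi_i+\rho_i$, where
$\xi_1=0$, $\rho_1=X_1$ and
\[
\xi_{n+1}=X_{n+1}-E(X_{n+1}|\F_n),\qquad
\rho_{n+1}=\big[1+A/t_n-(1+1/n)^A\big]X_n .
\]
The bracket is $O(n^{-2})$ and $\|X_n\|\leq Cn$, so $\|\rho_i\|\leq C/i$.
By Cauchy--Schwarz, $\sum_i\|\varphi_i\|\,C/i$ is at most a constant times $S$,
and this non random series dominates $\sum_i|\varphi_i(\rho_i)|$.

The partial sums of $\sum_i\varphi_i(\xi_i)$ form a martingale with increments
bounded by $C\|\varphi_i\|$. Azuma--Hoeffding, applied to the real and imaginary
parts, bounds its ${\rm L}^p$ norms by $C_pS$ for every $p$. By the martingale
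convergence theorem it converges strongly.
\end{proof}

\begin{Prop}
\label{coord}
1- If $\Re\lambda_k\leq1/2$, then
$\|u_k(X_n)\|_p=O\big(n^{1/2}\log^{d_k+1/2}n\big)$ for every $p$, and
$n^{-\sigma}u_k(X_n)\to0$ strongly for every $\sigma>1/2$.

2- If $\Re\lambda_k>1/2$, then $u_k(n^{-A}X_n)$ converges strongly to a random
variable $Z_k$, and
\[
\frac{u_k(X_n)}{n^{\lambda_k}\log^{d_k}n}\longrightarrow
\frac{Z_{k-d_k}}{d_k!}\qquad\text{strongly.}
\]
\end{Prop}

\begin{proof}
{\it 1-} By~(\ref{telescope}), $u_k(X_n)=\sum_{i\leq n}\varphi_i(\eta_i)$ with
$\varphi_i=u_k\circ(n/i)^A$. By~(\ref{jordan}), for $n\geq2$,
\[
\sum_{i\leq n}\|\varphi_i\|^2\leq C\sum_{i\leq n}\frac ni\log^{2d_k}n
=O\big(n\log^{2d_k+1}n\big).
\]
Lemma~\ref{noise} gives the ${\rm L}^p$ bound. If $p(\sigma-1/2)>1$, this bound
makes $\sum_nE|n^{-\sigma}u_k(X_n)|^p$ finite, and almost sure convergence
follows.

{\it 2-} By~(\ref{jordan}),
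$\|u_k\circ i^{-A}\|\leq Ci^{-\Re\lambda_k}(1+\log i)^{d_k}$, which is square
summable. So $u_k(n^{-A}X_n)$ converges strongly, by~(\ref{telescope}) and
Lemma~\ref{noise}. Using~(\ref{jordan}) again,
\[
u_k(X_n)=n^{\lambda_k}\sum_{j=0}^{d_k}\frac{\log^jn}{j!}\,u_{k-j}(n^{-A}X_n).
\]
Every $u_{k-j}(n^{-A}X_n)$ converges strongly, since
$\lambda_{k-j}=\lambda_k$. After division by $n^{\lambda_k}\log^{d_k}n$, only
the term $j=d_k$ survives.
\end{proof}

\section{Transition operator}
\label{transition}

Let $\gamma_n(\zeta)=\prod_{i=1}^{n-1}(1+\zeta/t_i)$.
Gauss's formula says that $x(x+1)\cdots(x+n-1)/((n-1)!\,n^x)$ tends to
$1/\Gamma(x)$, locally uniformly in $x\in\C$.
Applied at $x=\tau$ and $x=\tau+\zeta$, it gives
\begin{equation}
\label{gauss}
\frac1{t_n\gamma_{n+1}(\zeta)}
=\frac{\Gamma(\tau+\zeta)}{\Gamma(\tau)}\,n^{-1-\zeta}\big(1+o(1)\big),
\end{equation}
uniformly on compact subsets of $\{\Re\zeta>-\tau\}$.

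The next proposition turns the asymptotics of a moment into spectral
information. Theorem~\ref{thlarge} needs only the case $d=0$.

\begin{Prop}
\label{residue}
Let $f$ be a polynomial such that
\[
Ef(X_n)=n^z\log^dn\,\big(c+o(1)\big),
\]
where $c,z\in\C$, $\Re z\geq0$ and $d\in\Z_{\geq0}$.
Let $Q$ be the component of $f$ in $\ker(\Phi-z)^\infty$. Then
\[
c=\frac{\Gamma(\tau)}{d!\,\Gamma(\tau+z)}\big((\Phi-z)^dQ\big)(X_1)
\qquad\text{and}\qquad
\big((\Phi-z)^{d+1}Q\big)(X_1)=0 .
\]
\end{Prop}

\begin{proof}
Choose $m$ with $f\in\Pol_m$, and regard $\Phi$ as an endomorphism of $\Pol_m$.
Then $R(\zeta)=\big((\zeta-\Phi)^{-1}f\big)(X_1)$ is a rational function of
$\zeta$.

\vskip 3pt\noindent
$\bullet$ {\it A series for $R$.}
Let $\Re\zeta$ be large and put $g=(\zeta-\Phi)^{-1}f$.
The definition of the process gives
$E(g(X_{n+1})|\F_n)=g(X_n)+\Phi g(X_n)/t_n$, and $\Phi g=\zeta g-f$.
Taking expectations and dividing by
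$\gamma_{n+1}(\zeta)=(1+\zeta/t_n)\gamma_n(\zeta)$, we get
\[
\frac{Eg(X_n)}{\gamma_n(\zeta)}-\frac{Eg(X_{n+1})}{\gamma_{n+1}(\zeta)}
=\frac{Ef(X_n)}{t_n\gamma_{n+1}(\zeta)} .
\]
As $g(X_n)=O(n^m)$, (\ref{gauss}) shows that
$Eg(X_n)/\gamma_n(\zeta)\to0$ when $\Re\zeta>m$. Summing over $n$,
\begin{equation}
\label{series}
R(\zeta)=\sum_{n\geq1}\frac{Ef(X_n)}{t_n\gamma_{n+1}(\zeta)} .
\end{equation}
By the hypothesis and~(\ref{gauss}), this series converges locally uniformly on
$\{\Re\zeta>\Re z\}$. By analytic continuation, (\ref{series}) holds on that
half-plane.

\vskip 3pt\noindent
$\bullet$ {\it The pole at $z$.}
Take $\zeta=z+h$ with $0<h\leq1$. As $n\to\infty$, the $n$-th term
of~(\ref{series}) is
\[
\frac{\Gamma(\tau+z+h)}{\Gamma(\tau)}\big(c+o(1)\big)\,n^{-1-h}\log^dn,
\]
uniformly in $h$. Now let $h\downarrow0$. Any fixed number of terms stays
bounded, while
\[
\sum_{n\geq2}n^{-1-h}\log^dn\sim\int_1^\infty x^{-1-h}\log^dx\,dx
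=\frac{d!}{h^{d+1}} .
\]
Therefore
\begin{equation}
\label{abel}
h^{d+1}R(z+h)\longrightarrow d!\,c\,\frac{\Gamma(\tau+z)}{\Gamma(\tau)} .
\end{equation}
On the other hand, $\Phi-z$ is nilpotent on $\ker(\Phi-z)^\infty$ and
invertible on the other generalized eigenspaces, so that
\[
R(z+h)=\sum_{j\geq0}\frac{\big((\Phi-z)^jQ\big)(X_1)}{h^{j+1}}+O(1),
\]
the sum being finite. By~(\ref{abel}), the numerators with $j>d$ vanish, and
the one with $j=d$ equals $d!\,c\,\Gamma(\tau+z)/\Gamma(\tau)$.
\end{proof}

\section{Proof of Theorem~\ref{thmoments}, asymptotics of moments}
\label{moments}

\subsection{Proof of the estimates}

We may assume $\alpha\neq0$. Write $z=\al$ and $d=d(\alpha)$.
By H\"older's inequality,
$E|\uu^\alpha(X_n)|\leq\prod_k\|u_k(X_n)\|_{|\alpha|}^{\alpha_k}$.
Assertion~{\it 1-} then follows from the first part of
Proposition~\ref{coord}.

If $\alpha$ is a power of large projections, the second part of that
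proposition shows that $\uu^\alpha(X_n)/(n^z\log^dn)$ converges strongly.
Its expectation therefore has a limit $c$, and Proposition~\ref{residue} with
$f=\uu^\alpha$ gives
\begin{equation}
\label{constant}
c=\frac{\Gamma(\tau)}{d!\,\Gamma(\tau+z)}\big((\Phi-z)^dQ_\alpha\big)(X_1),
\qquad
\big((\Phi-z)^{d+1}Q_\alpha\big)(X_1)=0 .
\end{equation}
For $d=0$ this is Assertion~{\it 3-}. In general it is Assertion~{\it 2-}, once
we know that $\nu_\alpha=d$.

\subsection{Nilpotence indices}

The following lemma completes the proof of Assertion~{\it 2-}. It is not needed
for Theorem~\ref{thlarge}. Compare~\cite[Proposition~5.6]{P}, where the
differential operator used below already appears.

\begin{Lem}
\label{index}
If $\alpha$ is a power of large projections, then $\nu_\alpha=d(\alpha)$.
\end{Lem}

\begin{proof}
Keep the notation $z$, $d$, and put $m=|\alpha|$.
By Taylor's formula, $\Phi$ acts on $\Pol_m/\Pol_{m-1}$, identified with the
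homogeneous polynomials of degree $m$, as
$Df=\frac{d}{dt}\big|_{t=0}f\circ e^{tA}$.
Since $e^{tD}f=f\circ e^{tA}$, formula~(\ref{jordan}) gives
\[
e^{t(D-z)}\uu^\alpha
=\prod_k\Big(\sum_{j=0}^{d_k}\frac{t^j}{j!}\,u_{k-j}\Big)^{\alpha_k},
\]
a polynomial in $t$ of degree exactly $d$.
So $(D-z)^{d+1}\uu^\alpha=0$ and $(D-z)^d\uu^\alpha\neq0$.
Spectral projections pass to the quotient, so $Q_\alpha\equiv\uu^\alpha$ modulo
$\Pol_{m-1}$. Hence $(\Phi-z)^dQ_\alpha\neq0$, that is, $\nu_\alpha\geq d$.

For the reverse inequality, let $b_k=|l_k(w_k)|$ if $l_k(w_k)<0$, and $b_k=1$
otherwise. Every point of the grid
$\{v:\ l_k(v)\in b_k\Z_{\geq1}\text{ for all }k\}$ may serve as $X_1$ in
Definition~\ref{process}, and $\Phi$ and $Q_\alpha$ do not depend on $X_1$.
By~(\ref{constant}), the polynomial $(\Phi-z)^{d+1}Q_\alpha$ vanishes on this
grid. It is therefore zero.
\end{proof}

\section{Proof of Theorem~\ref{thlarge}, asymptotics of large processes}
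\label{large}

Put $W_k=Z_{\min J_k}$, which lies in every ${\rm L}^p$.
In the decomposition $X_n=\sum_ju_j(X_n)v_j$ there are three kinds of terms.

\vskip 3pt\noindent
$\bullet$ For $j=1$, we have $u_1(X_n)=t_n=n+O(1)$.

\noindent
$\bullet$ For $j=\max J_k$, we have $d_j=\nu$. By Proposition~\ref{coord},
$u_j(X_n)/(n^{\lambda(J_k)}\log^\nu n)$ tends strongly to $W_k/\nu!$.

\noindent
$\bullet$ For any other $j$, either $\Re\lambda_j<\sigma_2$, or
$\Re\lambda_j=\sigma_2$ and $d_j<\nu$. Since $\sigma_2>1/2$,
Proposition~\ref{coord} shows that $u_j(X_n)/(n^{\sigma_2}\log^\nu n)$ tends
strongly to $0$.

\vskip 3pt\noindent
This proves~(\ref{expansion}). Applying $u_{\max J_k}$ to~(\ref{expansion})
shows that $W_k$ is almost surely unique.

Finally, $n^{-\lambda(J_k)}u_{\min J_k}(X_n)\to W_k$ strongly. So the left side
of~(\ref{formula}) is the limit of $n^{-\al}E\uu^\alpha(X_n)$.
As $\alpha$ is a semisimple power of large projections, Assertion~{\it 3-} of
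Theorem~\ref{thmoments} gives~(\ref{formula}).
\qed

\section{Remarks and examples}
\label{remarks}

\subsection{Two remarks}

{\bf 1- Why no cone is needed.}
The cones of~\cite{P} serve to show that, for a power of large projections, the
other spectral components of $\uu^\alpha$ do not compete with $Q_\alpha$.
Here the growth of $E\uu^\alpha(X_n)$ is known beforehand.
Components with a larger real part cannot contribute,
because~(\ref{series}) has no pole to the right of $z$, and the remaining ones
do not affect the principal part at $z$.
The threshold $1/2$ enters only through the convergence of
$\sum_ii^{-2\Re\lambda_k}$.

\vskip 5pt\noindent
{\bf 2- Tails of the limits.}
The proof of Lemma~\ref{noise} writes $Z_k$ as a bounded variable plus a
martingale limit to which Azuma--Hoeffding applies. Hence
${\rm Prob}(|W_k|\geq x)\leq Ce^{-x^2/C}$, and the joint law of the real and
imaginary parts of the $W_k$ is determined by its moments.
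Determinacy was asked about in~\cite[Section~7.1]{P}. For two colours it was
proved in~\cite{CMP}, and sub-Gaussian tails were obtained in~\cite{KS}.

\subsection{An example with two colours}

Let $V=\R^2$ with coordinates $l_1=x$, $l_2=y$, and take $w_1=(1-a,a)$,
$w_2=(b,1-b)$, where $a,b\geq0$ and $0<a+b<1/2$.
Choose $u_2=ax-by$, whose eigenvalue is $\mu=1-a-b$. One computes
\[
\Phi(u_2^2)=2\mu u_2^2+\mu^2\big(ab\,u_1+(a-b)u_2\big),
\]
whence
\[
(\zeta-\Phi)^{-1}u_2^2=\frac1{\zeta-2\mu}
\Big(u_2^2+\frac{ab\,\mu^2}{\zeta-1}\,u_1
+\frac{(a-b)\mu^2}{\zeta-\mu}\,u_2\Big).
\]
The pole $2\mu$ lies to the right of $1$ exactly because the process is large.
Its residue is $Q_{(0,2)}$, and so
\[
EW_2^2=\frac{\Gamma(\tau)}{\Gamma(\tau+2\mu)}
\Big(u_2(X_1)^2+(a-b)\mu\,u_2(X_1)+\frac{ab\,\mu^2\tau}{2\mu-1}\Big).
\]
This agrees with the expression for $Q_{(0,2)}$ in~\cite[Section~7.1]{P}.

\end{document}
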